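\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\pom}{\partial\Omega}

\begin{document}
\title[Carleson measure estimates and $A_\infty$]{A short proof of the Carleson measure characterization of $A_\infty$ for parabolic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Dindo\v{s}, Petermichl and Pipher: in a time-varying domain, the $A_\infty$ property of parabolic measure, the solvability of the BMO Dirichlet problem, and the Carleson measure estimate for bounded solutions are equivalent. Both directions are deduced from one square function inequality, taken with respect to parabolic measure. The construction of oscillating solutions, on which earlier proofs rest, is replaced by the observation that a solution is zero until its boundary data are switched on.
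\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to simplify the proof of the criterion of \cite{DPP} for the parabolic measure of $L=\partial_t-\di(A\nabla\cdot)$ to be an $A_\infty$ weight. The criterion is a standard route to $L^p$ solvability of the Dirichlet problem, since its hypothesis can often be checked by integration by parts.

In a Lipschitz domain, harmonic measure is always an $A_\infty$ weight \cite{Da}. For the heat equation this fails above a general $\mathrm{Lip}(1,1/2)$ graph \cite{KW}, and holds if the graph has half a time derivative in BMO \cite{LM}. For elliptic operators with rough coefficients, $A_\infty$ was characterized by BMO solvability in \cite{DKP}, and by a Carleson measure estimate for bounded solutions in \cite{KKKT}, building on \cite{KKPT}. Dindo\v{s}, Petermichl and Pipher \cite{DPP} proved the parabolic versions of both results.

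We study the problem
\begin{equation}\label{E:pde}
u_t=\di(A\nabla u)\quad\text{in }\Omega,\qquad u=f\quad\text{on }\pom,
\end{equation}
where $\nabla$ is the spatial gradient and $A=A(X,t)$ is a real measurable $n\times n$ matrix, not necessarily symmetric, with
\begin{equation}\label{E:ell}
A\xi\cdot\xi\ge\lambda|\xi|^2\quad(\xi\in\R^n),\qquad |A|\le\Lambda .
\end{equation}
We write $u_f$ for the solution and $\delta$ for the parabolic distance to $\pom$. The remaining notation is in Section 2. The following are the two main theorems of \cite{DPP}.

\begin{theorem}\label{T:1}
Let $\Omega$ be an admissible parabolic domain and let $A$ satisfy \eqref{E:ell}. If the parabolic measure of $L$ is in $A_\infty(d\sigma)$, then
\[
\int_{T(\Delta)}|\nabla u_f|^2\,\delta\,dX\,dt\lesssim\|f\|_{BMO}^2\,\sigma(\Delta)
\]
for every surface ball $\Delta$ and every continuous $f\in BMO(\pom,d\sigma)$.
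\end{theorem}

\begin{theorem}\label{T:2}
Let $\Omega$ and $A$ be as above. Suppose that
\begin{equation}\label{E:CME}
\int_{T(\Delta)}|\nabla u_f|^2\,\delta\,dX\,dt\le K\|f\|_{L^\infty}^2\,\sigma(\Delta)
\end{equation}
for every surface ball $\Delta$ and every bounded continuous $f$. Then, for all surface balls $\Delta\subset\Delta_d$, Borel sets $E\subset\Delta$ and integers $j\ge1$,
\begin{equation}\label{E:quant}
\frac{\sigma(E)}{\sigma(\Delta)}\le\frac{CK}{j}+C^{j}\,\frac{\omega^{V_d}(E)}{\omega^{V_d}(\Delta)},
\end{equation}
with $C$ independent of $K$. In particular the parabolic measure is in $A_\infty(d\sigma)$, and the $L^p$ Dirichlet problem is solvable for all large $p$.
\end{theorem}

As $\|f\|_{BMO}\le2\|f\|_{L^\infty}$, the three properties are equivalent.

We know of two earlier methods for results like Theorem \ref{T:2}. The first, used in \cite{KKKT,DPP}, builds a good $\varepsilon_0$-cover of $E$ and an alternating sum of characteristic functions. It compares the solution at two heights in each generation of the cover, and discards generations to separate the scales. The second is due to Garnett, Mourgoglou and Tolsa \cite{GMT}; see also \cite{AGMT,CHM}. It attaches an oscillating solution to each cube of low density, using a pole close to the boundary that moves with the cube, and sums these solutions with random signs. The outcome is a corona decomposition, from which $A_\infty$ is recovered by changing poles \cite{CHM}. A corona decomposition for the heat equation was obtained in this way, in much rougher domains than ours, in \cite{BHHW}; there the time lag calls for a new construction of the oscillating solutions and for two simultaneous poles. The same paper reports that Hofmann and Warta have proved the criterion in $\mathrm{Lip}(1,1/2)$ graph domains. For Theorem \ref{T:1}, the proof in \cite{DPP} splits the data into several pieces and relies on the $L^p$ comparison of the square function with the non-tangential maximal function from \cite{Rn}.

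Our proof uses only two properties of the normalized energy $a_Q(f)^2$ of $u_f$ in the Whitney region above a boundary cube $Q$:
\begin{equation}\label{E:two}
\sum_Q\omega(Q)\,a_Q(f)^2\lesssim\int f^2\,d\omega,\qquad\qquad a_Q(\chi_Q)\gtrsim1 .
\end{equation}
The first is Green's formula. The second holds because the solution with data $\chi_Q$ vanishes before $Q$ and has size one after it. Together they give $a_Q(\chi_F)\gtrsim1$ whenever $F$ fills most of $Q$ in parabolic measure. Theorem \ref{T:2} then follows from one stopping time argument, with one pole and one small parameter. There is no oscillation construction, change of pole, corona decomposition or flattening of the boundary. The first inequality also gives Theorem \ref{T:1}, without any $L^p$ theory of the square function.

Several ingredients are borrowed. Averaging over signs on disjoint sets attached to low density cubes comes from \cite{GMT,AGMT}, and nested exceptional sets go back to \cite{KKPT}. The first inequality in \eqref{E:two} is the classical computation used in \cite{DJK}. The test function in Lemma \ref{L:low} is the one used to prove parabolic Poincar\'e inequalities, and the iteration in Section 4 is the John--Nirenberg lemma for Carleson measures. What we believe to be new is the reduction of the theorem to \eqref{E:two}, and the use of causality in place of an oscillation estimate.

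\section{Preliminaries}

\subsection{Admissible parabolic domains}

We use the metric
\[
\dist((X,t),(Y,s))=(|X-Y|^2+|t-s|)^{1/2}
\]
on $\R^n\times\R$, with balls $B_r$. An \emph{$\ell$-cylinder of size $\rho$} is a set which, after a translation and a spatial rotation, has the form
\[
\mathcal C=\{(x_0,x,t)\in\R\times\R^{n-1}\times\R:\ |x|\le\rho,\ |t|\le\rho^2,\ |x_0|\le(\ell+1)\rho\}.
\]
Replacing $\rho$ by $k\rho$ gives $k\mathcal C$.

\begin{definition}[\cite{DH,DPP}]
A domain $\Omega\subset\R^n\times\R$ is \emph{admissible}, with character $(\ell,N,C_0)$ and scale $r_0$, if the following holds. Its time slices $\Omega_\tau$ are bounded Lipschitz domains of diameter comparable to $r_0$. For each $\tau$, the set $\pom\cap\{|t-\tau|\le(r_0/C_0)^2\}$ is covered by at most $N$ $\ell$-cylinders $\mathcal C$ of size between $r_0/C_0$ and $C_0r_0$. In each $8\mathcal C$ the domain is $\{x_0>\phi(x,t)\}$, where $\phi(0,0)=0$,
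\[
|\phi(x,t)-\phi(y,s)|\le\ell\,(|x-y|+|t-s|^{1/2}),
\]
and the half time derivative of $\phi$ has parabolic BMO norm at most $\ell$.
\end{definition}

The condition on the half derivative will not be used. For $z\in\pom$ let $\Delta_r(z)=\pom\cap B_r(z)$ and $T(\Delta_r(z))=\Omega\cap B_r(z)$. For $Z\in\Omega$ let $\hat Z$ be a nearest boundary point and $\Delta_Z=\Delta_{\delta(Z)}(\hat Z)$. The measure $\sigma$ is $d\mathcal H^{n-1}|_{\partial\Omega_t}\,dt$. In graph coordinates it is comparable to $dx\,dt$, so $\sigma(\Delta_r)\approx r^{n+1}$ for $r\lesssim r_0$.

Let $d_0$ be any fixed multiple of $r_0$. A ball $\Delta_d$ with $d\le d_0$ and center $(Y,s)$ has a \emph{corkscrew point} $V_d=V(\Delta_d)\in\Omega$. It lies at time $s+2d^2$ and satisfies $\delta(V_d)\approx\dist(V_d,(Y,s))\approx d$. Unless we say otherwise, constants depend only on $n$, $\lambda$, $\Lambda$, the character of $\Omega$ and $d_0/r_0$.

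\subsection{Boundary cubes and Whitney regions}

Fix a small constant $\kappa>0$. In the coordinates of one of the cylinders $\mathcal C$, a \emph{cube} of side $r_Q\le\kappa d_0$ is a subset of $2\mathcal C$ of the form
\[
Q=\{(\phi(x,t),x,t):\ x\in I_Q,\ t_Q\le t<t_Q+r_Q^2\},
\]
where $I_Q\subset\R^{n-1}$ is a half-open cube of side $r_Q$. It contains the surface ball of radius $r_Q/3$ about its center, and splits into $2^{n+1}$ children of side $r_Q/2$. We write $\D(P)$ for the family consisting of a cube $P$ and all its descendants.

With $H=\ell(n+2)+3$, the \emph{Whitney region} of $Q$ is
\[
W_Q=\{x\in I_Q,\ \ t_Q-r_Q^2<t<t_Q+3r_Q^2,\ \ r_Q<x_0-\phi(x,t)<Hr_Q\}.
\]
It begins before $Q$ and ends after it. For small $\kappa$ the following facts are immediate.
\begin{itemize}
\item[(W1)] $\delta\approx r_Q$ on $W_Q$. The regions $W_Q$, $Q\in\D(P)$, have bounded overlap and lie in some $T(\Delta_{Cr_P})$.
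\item[(W2)] $W_Q$ contains $J_Q\times(t_Q-r_Q^2,t_Q+3r_Q^2)$, where $J_Q\subset\R^n$ is a cube of side $r_Q$. (The oscillation of $\phi$ under $W_Q$ is at most $\ell(n+2)r_Q$.)
\item[(W3)] If $2r\le\kappa d_0$, each $T(\Delta_r)$ is contained in $\bigcup_{Q\in\D(P)}W_Q$ for some cube $P$ of side $2r$.
\end{itemize}
We say that $P$ is \emph{adapted} to $\Delta_d$ if it meets $\Delta_d$ and $r_P\le\kappa d$.

\subsection{Parabolic measure and solvability of the Dirichlet problem}

The parabolic measure $\omega^Z$ with pole $Z=(X,t)$ is a probability measure carried by $\pom\cap\{s\le t\}$. For bounded continuous $f$ the solution of \eqref{E:pde} is
\[
u_f(Z)=\int_{\pom}f\,d\omega^Z .
\]
The same formula defines a continuous weak solution for any Borel $f$ that is integrable for every $\omega^Z$. We set
\[
a_Q(f)=\Big(r_Q^{-n}\int_{W_Q}|\nabla u_f|^2\,dX\,dt\Big)^{1/2}.
\]
This seminorm comes from a bilinear form and vanishes on constants. By (W1),
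\begin{equation}\label{E:disc}
\sigma(Q)\,a_Q(f)^2\approx\int_{W_Q}|\nabla u_f|^2\,\delta\,dX\,dt .
\end{equation}
We write $\langle f\rangle_\Delta$ for the $\sigma$-average over $\Delta$, and $\|f\|_{BMO}=\sup_\Delta\langle|f-\langle f\rangle_\Delta|\rangle_\Delta$.

\begin{definition}\label{D:A}
Parabolic measure is in $A_\infty(d\sigma)$ if for each $\varepsilon>0$ there is $\beta>0$ such that, whenever $d\le d_0$, $\Delta\subset\Delta_d$ is a surface ball and $E\subset\Delta$ is Borel,
\[
\omega^{V_d}(E)<\beta\,\omega^{V_d}(\Delta)\quad\Longrightarrow\quad\sigma(E)<\varepsilon\,\sigma(\Delta).
\]
\end{definition}

We recall two classical consequences. By the reverse H\"older inequality \cite{CF}, there are $C,\theta>0$ such that
\begin{equation}\label{E:CF}
\omega^{V_d}(E)\le C\big(\sigma(E)/\sigma(\Delta_d)\big)^{\theta},\qquad E\subset\Delta_d .
\end{equation}
Also, for all large $p$ the $L^p$ Dirichlet problem is solvable, that is, the non-tangential maximal function satisfies $\|N(u_f)\|_{L^p(d\sigma)}\lesssim\|f\|_{L^p(d\sigma)}$ \cite[Theorem 6.2]{N}. Thus, as in \cite{DPP}, the last clause of Theorem \ref{T:2} needs no separate proof.

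\section{Basic results and interior estimates}

We use freely the Caccioppoli and Harnack inequalities and the maximum principle \cite{Ar}. The Green function $G\ge0$ has the following property. If $h$ is bounded with compact support in $\Omega$, then $\int G(\cdot,Z)h(Z)\,dZ$ solves $Lv=h$, and vanishes continuously on $\pom$ and identically at early times.

The next three lemmas are quoted from the standard boundary theory \cite{Sa,FS,FSY,N,HL}; for non-symmetric $A$ see also \cite[Section 3]{BFHH} and \cite[Section 3]{DD}. They hold for every operator satisfying \eqref{E:ell}, including those whose parabolic measure is singular.

\begin{lemma}[Boundary H\"older continuity and its consequences]\label{L:Hol}
Let $Z=(X,t)\in\Omega$.
\begin{itemize}
\item[a)] $\omega^Z(\pom\setminus B_\rho(Z))\le C(\delta(Z)/\rho)^\alpha$ for $0<\rho\le r_0$, with some $\alpha>0$.
\item[b)] If $(Y,s)\in\pom$, $r\lesssim r_0$, $t\ge s+r^2$ and $\delta(Z)\approx\dist(Z,(Y,s))\approx r$, then $\omega^Z(\Delta_r(Y,s))\gtrsim1$.
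\item[c)] $\omega^Z(\{(Y,s):|s-t|\ge kr_0^2\})\le Ce^{-ck}$ for $k\ge1$.
\end{itemize}
\end{lemma}

Here b) follows from a) and Harnack's inequality. Parts a) and b) give $\omega^Z(\{s>t-r_0^2\})\gtrsim1$, and iterating this with the maximum principle gives c).

\begin{lemma}[Carleson estimate]\label{L:Carl}
If $4r\le d_0$, $E\subset\Delta_r$ is Borel and $Z\in\Omega\setminus T(\Delta_{2r})$, then $\omega^Z(E)\lesssim\omega^{V(\Delta_{4r})}(E)$.
\end{lemma}

\begin{lemma}[Doubling and the Green function]\label{L:G}
There is $\kappa_0>0$ such that, for every $\Delta_d$ with $d\le d_0$:
\begin{itemize}
\item[a)] $\omega^{V_d}(\Delta_{2r}(z))\lesssim\omega^{V_d}(\Delta_r(z))$ for $z\in\Delta_{5d/4}$ and $r>0$;
\item[b)] $\omega^{V_d}(\Delta_Z)\lesssim\delta(Z)^nG(V_d,Z)$ if $\hat Z\in\Delta_{5d/4}$ and $\delta(Z)\le\kappa_0d$.
\end{itemize}
\end{lemma}

Let $P$ be adapted to $\Delta_d$ and $Q\in\D(P)$. If $\kappa$ is small enough, then $P\subset\Delta_{5d/4}$ and b) applies at every point of $W_Q$. Combining it with a),
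\begin{equation}\label{E:G}
0<\omega^{V_d}(Q)\lesssim r_Q^n\,G(V_d,Z),\qquad Z\in W_Q .
\end{equation}

We now prove the two estimates in \eqref{E:two}.

\begin{lemma}[Upper bound]\label{L:up}
Let $P$ be adapted to $\Delta_d$ and $\omega=\omega^{V_d}$. If $f\in L^2(\omega^Z)$ for every $Z\in\Omega$, then
\[
\sum_{Q\in\D(P)}\omega(Q)\,a_Q(f)^2\le C_1\int_{\pom}f^2\,d\omega .
\]
\end{lemma}

\begin{proof}
The function $w=u_{f^2}-(u_f)^2$ is nonnegative by Cauchy--Schwarz, and $Lw=2A\nabla u_f\cdot\nabla u_f\ge2\lambda|\nabla u_f|^2$ weakly. By the maximum principle, $w$ dominates the Green potential of every bounded, compactly supported $h$ with $0\le h\le2\lambda|\nabla u_f|^2$. By monotone convergence,
\[
2\lambda\int_\Omega G(V_d,Z)\,|\nabla u_f(Z)|^2\,dZ\le w(V_d)\le\int_{\pom}f^2\,d\omega .
\]
Now use \eqref{E:G} and the bounded overlap of the regions $W_Q$.
\end{proof}

\begin{lemma}[Lower bound]\label{L:low}
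Every cube $Q$ satisfies $a_Q(\chi_Q)\ge c_1>0$.
\end{lemma}

\begin{proof}
Put $u=u_{\chi_Q}$, $r=r_Q$, $t_0=t_Q-r^2/2$ and $t_1=t_Q+2r^2$. Then $u(\cdot,t_0)=0$, because $Q$ lies in the future of $t_0$. On the other hand $u(\cdot,t_1)\gtrsim1$ on $J_Q$, by Lemma \ref{L:Hol}~b). Choose $0\le\varphi\in C_0^\infty(J_Q)$ with $\int\varphi=r^n$ and $|\nabla\varphi|\lesssim1/r$. We test the equation with $\varphi$ between the times $t_0$ and $t_1$. By (W2) and Cauchy--Schwarz,
\[
r^n\lesssim\int u(X,t_1)\varphi(X)\,dX=-\int_{t_0}^{t_1}\!\!\int A\nabla u\cdot\nabla\varphi\,dX\,dt\lesssim r^n\,a_Q(\chi_Q).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{T:1}}

In this section constants may also depend on the $A_\infty$ constants. Let $\|f\|_{BMO}\le1$ and $m(Z)=\langle f\rangle_{\Delta_Z}$. We need the following bound of Garsia type, which plays the role of the pointwise estimates in \cite{DKP,DPP}. It is proved at the end of the section.

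\begin{lemma}\label{L:Gar}
For every $Z\in\Omega$ we have $\int_{\pom}|f-m(Z)|^2\,d\omega^Z\lesssim1$.
\end{lemma}

Given a cube $P$, let $\Delta_d$ be the ball of radius $d=r_P/\kappa$ about its center, and put $\omega_P=\omega^{V_d}$. Then $P\subset\Delta_d$ and $P$ is adapted to $\Delta_d$. Applying Lemma \ref{L:up} to $f-m(V_d)$ gives
\begin{equation}\label{E:a}
\sum_{Q\in\D(P)}\omega_P(Q)\,a_Q(f)^2\lesssim1 .
\end{equation}
We have $\omega_P(\Delta_d)\approx1$ and $\sigma(\Delta_d)\approx\sigma(P)$. So Definition \ref{D:A} provides $\beta>0$, independent of $P$, such that $\sigma(E)\le\sigma(P)/2$ whenever $E\subset P$ and $\omega_P(E)\le\beta$.

Let $\mathcal B(P)$ consist of the maximal $Q\in\D(P)$ with $\omega_P(Q)<\beta\sigma(Q)/\sigma(P)$. Their union has $\omega_P$-measure at most $\beta$, and hence $\sigma$-measure at most $\sigma(P)/2$. Let $\mathcal G(P)$ consist of the cubes of $\D(P)$ contained in no member of $\mathcal B(P)$. These satisfy $\sigma(Q)\le\beta^{-1}\sigma(P)\,\omega_P(Q)$, so by \eqref{E:a}
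\[
\sum_{Q\in\mathcal G(P)}\sigma(Q)\,a_Q(f)^2\lesssim\sigma(P).
\]
Repeat this in each member of $\mathcal B(P)$, and so on. The stopping cubes of the $k$th generation have total measure at most $2^{-k}\sigma(P)$. Every cube of $\D(P)$ belongs to $\mathcal G(P')$, where $P'$ is $P$ or a stopping cube. Hence
\[
\sum_{Q\in\D(P)}\sigma(Q)\,a_Q(f)^2\lesssim\sigma(P).
\]
By \eqref{E:disc} and (W3), this is the theorem for balls of radius $r\le\kappa d_0/2$.

Larger balls need only a covering argument. Write $d\mu=|\nabla u_f|^2\delta\,dX\,dt$. Lemma \ref{L:Gar} shows that $|u_f-m(Z)|\lesssim1$ on $B_{\delta(Z)/2}(Z)$. By Caccioppoli's inequality, $\mu(B_{\delta(Z)/4}(Z))\lesssim\delta(Z)^{n+1}$. Together with the case of small balls, this gives $\mu\lesssim r_0^{n+1}$ on any time slab of length $\lesssim r_0^2$. The theorem follows for $r\lesssim r_0$.

Finally let $\Delta_r$ have center $(X_0,s)$ and radius $r>r_0$, and let $R\approx r_0$ bound the diameters of the time slices. The part of $T(\Delta_r)$ where $|t-s|\ge r^2-10R^2$ lies in two such slabs, so it contributes $\lesssim r_0^{n+1}\lesssim\sigma(\Delta_r)$. Every other point $(X,t)\in T(\Delta_r)$ lies in a ball $B_{2\rho}(z)$ with $z\in\pom$, $\rho\le R$ and $\Delta_{\rho/2}(z)\subset\Delta_r$. Indeed, if $|X-X_0|\le R$, take any boundary point $z$ at time $t$, and $\rho=R$. Otherwise let $z$ be the first boundary point on the segment from $(X,t)$ to $(X_0,t)$, and let $\rho$ be its distance from $(X,t)$. Vitali's lemma selects disjoint balls $B_{2\rho_i}(z_i)$ whose fivefold dilates cover these points. Their contribution is therefore $\lesssim\sum_i\rho_i^{n+1}\lesssim\sum_i\sigma(\Delta_{\rho_i/2}(z_i))\le\sigma(\Delta_r)$. \qed

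\begin{proof}[Proof of Lemma \ref{L:Gar}]
Let $Z=(X,t)$ and $r=\delta(Z)$, and fix an integer $k\ge1$. Put
\[
S=\begin{cases}\pom\cap B_{2^kr}(Z)&\text{if }2^kr\le r_0,\\ \pom\cap\{|s-t|<kr_0^2\}&\text{otherwise.}\end{cases}
\]
By Lemma \ref{L:Hol} a) and c), $\omega^Z(\pom\setminus S)\lesssim e^{-ck}$. Cover $S$ by at most $e^{Ck}$ surface balls $\Delta^i$, centered in $S$, of radius $\min(r,d_0)/4$.

Each $\Delta^i$ is joined to $\Delta_Z$ by a chain of $O(k)$ surface balls of radius $\lesssim r_0$, in which neighbors intersect and have comparable radii. To build it, double the radius until it is comparable to $\min(2^kr,r_0)$, move at that scale, and then halve the radius again. Thus $|\langle f\rangle_{\Delta^i}-m(Z)|\le C_2k$.

Let $M\ge2C_2$ and $E=\{|f-m(Z)|>Mk\}$. Lemma \ref{L:Carl}, \eqref{E:CF} and the John--Nirenberg inequality give
\[
\omega^Z(E\cap\Delta^i)\lesssim\Big(\frac{\sigma(E\cap\Delta^i)}{\sigma(\Delta^i)}\Big)^{\theta}\lesssim e^{-c\theta Mk}.
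\]
So $\omega^Z(E)\lesssim e^{-ck}+e^{Ck-c\theta Mk}$. For a large fixed $M$ this decays exponentially in $k$, which proves the lemma.
\end{proof}

\section{Proof of Theorem \ref{T:2}}

Fix $\Delta_d$, put $\omega=\omega^{V_d}$, and let $P$ be a cube adapted to $\Delta_d$. Define the seminorm
\[
\|f\|_P^2=\sum_{Q\in\D(P)}\sigma(Q)\,a_Q(f)^2 .
\]
By \eqref{E:disc}, (W1) and \eqref{E:CME}, we have $\|f\|_P^2\lesssim K\sigma(P)$ for continuous $f$ with $|f|\le1$. A Borel function $f$ with $|f|\le1$ is an $L^2(\omega)$ limit of such functions $f_i$, and $a_Q(f-f_i)\to0$ for each $Q$ by Lemma \ref{L:up}. By Fatou's lemma the bound holds for $f$ as well.

If $F_1,\dots,F_k$ are disjoint Borel sets, the parallelogram law now gives
\begin{equation}\label{E:signs}
\sum_{i=1}^k\|\chi_{F_i}\|_P^2=2^{-k}\sum_{\epsilon\in\{\pm1\}^k}\Big\|\sum_{i=1}^k\epsilon_i\chi_{F_i}\Big\|_P^2\lesssim K\sigma(P).
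\end{equation}
The bound therefore also holds for countably many disjoint sets.

Put $\bar\omega=\omega/\omega(P)$ and $\bar\sigma=\sigma/\sigma(P)$. By doubling, there is a constant $C_3$ such that $\omega(Q')\le C_3\,\omega(Q)$ whenever $Q$ is a child of $Q'\in\D(P)$. We may assume $c_1\le1\le C_1$, and we set
\[
\eta=c_1^2/(4C_1C_3)<1 .
\]
For $j\ge1$ let $\mathcal F_j$ be the family of maximal cubes $Q\in\D(P)$ with
\begin{equation}\label{E:stop}
\bar\omega(Q)\le\eta^j\,\bar\sigma(Q),
\end{equation}
and let $\mathcal O_j$ be their union. Each cube of $\mathcal F_{j+1}$ lies in a cube of $\mathcal F_j$, so the sets $\mathcal O_j$ decrease.

Let $Q\in\mathcal F_j$. Then $Q\ne P$, and the parent of $Q$ violates \eqref{E:stop}, so $\eta^j\bar\sigma(Q)\le C_3\,\bar\omega(Q)$. Summing over the cubes of $\mathcal F_{j+1}$ inside $Q$,
\[
\bar\omega(Q\cap\mathcal O_{j+1})\le\eta^{j+1}\bar\sigma(Q)\le C_3\,\eta\,\bar\omega(Q).
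\]
A single term of the sum in Lemma \ref{L:up} then gives $a_Q(\chi_{Q\cap\mathcal O_{j+1}})^2\le C_1C_3\eta=c_1^2/4$. By Lemma \ref{L:low} and the triangle inequality,
\[
a_Q(\chi_{Q\setminus\mathcal O_{j+1}})\ge c_1/2,\qquad\text{and so}\qquad\sigma(Q)\lesssim\|\chi_{Q\setminus\mathcal O_{j+1}}\|_P^2 .
\]
The sets $Q\setminus\mathcal O_{j+1}$, for $j\ge1$ and $Q\in\mathcal F_j$, are pairwise disjoint. Hence \eqref{E:signs} yields
\[
\sum_{j\ge1}\bar\sigma(\mathcal O_j)\lesssim K,\qquad\text{and in particular}\qquad\bar\sigma(\mathcal O_j)\lesssim K/j .
\]

Now let $E\subset P$ be Borel. A relatively open set $U$ with $E\subset U\subset P$ is a disjoint union of cubes of $\D(P)$, and those not contained in $\mathcal O_j$ violate \eqref{E:stop}. So $\bar\sigma(E\setminus\mathcal O_j)\le\eta^{-j}\bar\omega(U)$. By outer regularity,
\begin{equation}\label{E:cube}
\frac{\sigma(E)}{\sigma(P)}\le\frac{CK}{j}+\eta^{-j}\,\frac{\omega(E)}{\omega(P)} .
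\end{equation}

It remains to pass from cubes to balls. Let $\Delta\subset\Delta_d$ have radius $r$; we may assume $r\le2d$. Cover $\Delta$ by a bounded number of cubes $P_i$ of side $\kappa r/2$ that meet it. They are adapted to $\Delta_d$. Moreover $\sigma(P_i)\lesssim\sigma(\Delta)$ and, by doubling, $\omega(\Delta)\lesssim\omega(P_i)$. Applying \eqref{E:cube} to each $E\cap P_i$ and summing gives \eqref{E:quant}. To obtain Definition \ref{D:A}, choose $j$ with $CK/j<\varepsilon/2$ and take $\beta=C^{-j}\varepsilon/2$. \qed

\medskip
\noindent{\it Remark 1.} Suppose $\omega(E)\le\beta\,\omega(\Delta)$ with $\beta$ small. Taking $j$ to be a small multiple of $\log(1/\beta)$ in \eqref{E:quant} gives
\[
\sigma(E)/\sigma(\Delta)\lesssim(1+K)/\log(1/\beta).
\]
This is the estimate from which the range of $p$ is computed in \cite[Section 6]{DPP}, so nothing is lost quantitatively.

\medskip
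\noindent{\it Remark 2.} The proof of Theorem \ref{T:2} does not use Lemma \ref{L:Carl}, Lemma \ref{L:Hol}~c) or Section 4. Its only inputs from the boundary theory are Lemma \ref{L:Hol}~b) and Lemma \ref{L:G}. The change of pole formula quoted in earlier proofs is itself derived from these estimates.

\end{document}
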